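\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{\mathrm{D}}
\newcommand\ins[1]{^{\downarrow #1}}

\begin{document}

\title{Plactic relations for $r$-domino tableaux on the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ta\c{s}k{\i}n showed that two signed permutations have the same insertion $r$-domino tableau in Garfinkle's algorithm exactly when they are connected by five families of plactic relations. We give a short proof for every $r\geq 0$. Dominoes are recorded as moves on an abacus with two runners. One observation about a Knuth relation on the last three letters then disposes of all shapes outside three explicit families, and these families account for the remaining relations. The action of Vogan's map on domino tableaux is not needed.
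\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig right cells of the symmetric group are the fibres of the Robinson--Schensted insertion tableau, and Knuth's relations \cite{Knuth} connect any two elements of a fibre. For the group $B_n$ of signed permutations the corresponding algorithm is domino insertion. It arose in the work of Barbasch and Vogan \cite{BV} and Garfinkle \cite{G1,G2,G3} on primitive ideals, and van Leeuwen \cite{vL} extended it to a bijection $\alpha\mapsto(P^r(\alpha),Q^r(\alpha))$ for each staircase core $(r,\dots,2,1)$. Give the weight $b$ to the generator of $B_n$ that changes a sign, and the weight $a$ to the other generators. Bonnaf\'e, Geck, Iancu and Lam \cite{BGIL} made the following predictions.
\begin{itemize}
\item \emph{Conjecture A.} For $ra<b<(r+1)a$, the right cells are the fibres of $P^r$.
\item \emph{Conjecture B.} For $b=ra$ with $r\geq1$, the right cells are the smallest sets that are unions both of fibres of $P^{r-1}$ and of fibres of $P^r$.
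\end{itemize}
This calls for an analogue of Knuth's relations for $P^r$, which Ta\c{s}k{\i}n provided. Her relations $\D_1^r,\dots,\D_5^r$ are recalled in Definition~\ref{def:rel}, with two misprints corrected as explained in Remark~\ref{rem:dict}.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{T}}]\label{thm:main}
Let $r\geq0$ and $\alpha,\beta\in B_n$. Then $P^r(\alpha)=P^r(\beta)$ if and only if $\alpha$ and $\beta$ are connected by the relations $\D_1^r,\dots,\D_5^r$.
\end{theorem}

The proof in \cite{T} is an induction in which two removable dominoes of a shape are compared, through a tree of cases that depend on how the two are placed. It uses reverse insertion and the exact effect of a Knuth relation on the recording tableau. This effect, Vogan's map, is taken from \cite{G2} for $r\leq1$ and extended to all $r$ with the proof omitted.

We keep the induction and replace the rest. Each domino gets an integer position on the abacus. A Knuth relation permutes three consecutive positions and exchanges a peak with a valley. We never need to know which permutation occurs, because every possibility leads to the same conclusion. The shapes that escape this argument are read off from two binary words. Finally, $\D_4^r$ and $\D_5^r$ become a single relation attached to an ordinary Young tableau. Apart from Knuth's theorem, the proof quotes two facts about domino insertion, both also quoted in \cite{T}: it is bijective, and it can be computed by the Barbasch--Vogan algorithm.

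Section~\ref{sec:back} sets up the abacus and proves the properties of insertion that we need. Section~\ref{sec:plactic} defines the relations and proves the two halves of Theorem~\ref{thm:main}.

\begin{remark}
The induction on the last domino goes back to Garfinkle \cite[3.2.2]{G3}. For $r\leq 1$, Hopkins \cite{H} and McGovern \cite{M} followed her case division to connect all tableaux of a given shape, using extra operators on ``quasi-staircase'' shapes. These are shapes of the kind met in our last case. Pietraho \cite{P} found generators for the coarser relation of Conjecture~B. Lemma~\ref{lem:flip} isolates an observation from the proof of \cite[Theorem 3.4]{T}, and statement \eqref{eq:between} is a form of Case~2 in the proof of \cite[Theorem 3.5]{T}. The abacus description of domino tableaux is classical \cite{JK,StW}, and ordering dominoes by content to study dual equivalence is familiar from Assaf's work \cite{A}.
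\end{remark}

\section{Related background}\label{sec:back}

Fix $r\geq0$ and put $\delta=(r,\dots,2,1)$. A partition is identified with its diagram, in which the cell $(i,j)$ lies in row $i$ and column $j$.

\begin{definition}
A \emph{domino} is a pair of adjacent cells. It is a \emph{corner} of $\lambda$ if removing it leaves a partition, and an \emph{empty corner} if adding it gives a partition. An \emph{$r$-domino tableau}, or simply a \emph{tableau}, is built from $\delta$ by adding empty corners one at a time and labelling them by increasing positive integers. Equivalently, it is a tiling of some $\lambda/\delta$ by dominoes with distinct labels that weakly increase along rows and columns. We write $T_{<t}$ for the part of $T$ with labels less than $t$.

A \emph{Young tableau} is a filling of the cells of a partition by distinct positive integers that increase along rows and columns.
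\end{definition}

\subsection{The abacus}

Given $\lambda$, place a \emph{bead} on each integer $\lambda_i-i$, $i\geq1$, and call the other integers \emph{gaps}. The bead $\lambda_i-i$ has $i-1$ beads on its right and $\lambda_i$ gaps on its left. The even integers and the odd integers are the two \emph{runners}. We write a runner from left to right as a binary word, with $1$ for a bead.

Adding a domino moves a bead from some site $x-1$ to a gap at $x+1$. We call $x$ the \emph{position} of the domino; it is the smaller of the two values $j-i$ on its cells $(i,j)$. The domino is horizontal if $x$ is a gap and vertical if $x$ is a bead. We name corners and empty corners by their positions. Thus $x$ is a corner when $x-1$ is a gap and $x+1$ is a bead, and the corners correspond to the factors $01$ of the two runners. Transposition reflects sites and positions by $x\mapsto-1-x$ and exchanges beads with gaps. We use three immediate facts.
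\begin{enumerate}
\item[(A1)] Two distinct corners involve four distinct sites $x\pm1$, so each remains a corner when the other is removed. The same holds for adding empty corners.
\item[(A2)] All ways of passing from $\mu$ to $\lambda$ by adding dominoes use the same multiset of positions. Indeed, the number of beads to the right of $x$ on the runner of $x+1$ increases by one at each move with position $x$, and at no other move.
\item[(A3)] Both runners of $\delta$ read $1^\infty0^\infty$. Their last beads are $r-1$ and $-r-2$.
\end{enumerate}

Choose $d\in\{r,-r-1\}$, so that these last beads are $d-1$ and $-d-2$. Call the runner of $d-1$ \emph{active}, and number its beads from the right.

\begin{lemma}\label{lem:runner}
Start from $\delta$ and move active beads only. The $j$-th move of the $i$-th bead always adds the same domino $\Delta_{ij}$, whose position is $d+2(j-i)$. It is horizontal and in row $i$ if $i-j\leq d$, and vertical and in column $j$ otherwise.

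The tableaux obtained in this way are exactly the tableaux $S(M)$, where $M=(m_{ij})$ is a Young tableau and $S(M)$ has the label $m_{ij}$ on $\Delta_{ij}$.
\end{lemma}

\begin{proof}
The $i$-th bead starts at $d+1-2i$, which gives the position. That site holds a bead exactly when $d+2(j-i)\leq-d-2$, that is, when $i-j>d$. If it is a gap, the moving bead has $i-1$ beads on its right. If it is a bead, the moving bead has $j-1$ gaps on its left before the move. Finally, the move is possible when bead $i$ has made $j-1$ moves and, if $i>1$, bead $i-1$ has made at least $j$ moves.
\end{proof}

Beads only move to the right. So a tableau is of the form $S(M)$ as soon as the inactive runner of its shape is the same as in $\delta$.

\subsection{Garfinkle's algorithm}

A \emph{word} is a sequence of nonzero integers with distinct absolute values, and $\bar z$ means $-z$. Only the signs and the relative order of the absolute values will matter, so statements about signed permutations apply to all words.

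Let $T$ be a tableau without the label $|z|$. To form $T\ins{z}$, start from $T_{<|z|}$ and append a domino labelled $|z|$, horizontally to the first row if $z>0$ and vertically to the first column if $z<0$. Then treat the labels $t>|z|$ of $T$ in increasing order. When $t$ is reached, the shape built so far is that of $T_{<t}$ together with an empty corner $Y$, the \emph{excess}. Let $E$ be the domino of $t$ in $T$.
\begin{enumerate}
\item[(G1)] If $E$ misses the shape built so far, then $t$ stays on $E$.
\item[(G2)] If $E$ meets it in one cell, then $E$ and $Y$ are the upper and left halves of a $2\times2$ square, in some order, and $t$ fills the complement of $Y$ in this square.
\item[(G3)] If $E=Y$, then $t$ is \emph{bumped}. It is appended horizontally to the next row if $E$ is horizontal, and vertically to the next column if $E$ is vertical.
\end{enumerate}
In (G1) and (G2) the domino of $t$ and the excess both keep their positions. In (G3) both pass to the same new position.

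Inserting the letters of $\alpha=\alpha_1\dots\alpha_n$ into $\delta$ in turn gives the \emph{insertion tableau} $P(\alpha)=P^r(\alpha)$. The successive shapes form the \emph{recording tableau} $Q(\alpha)$. We write $\pi_i(\alpha)$ for the position of the domino that $\alpha_i$ adds to the shape, and call $\pi_n(\alpha)$ the \emph{last position} of $\alpha$. Reversing all signs of $\alpha$ transposes both tableaux.

\begin{theorem}[\cite{G1,vL}; see {\cite[Theorem 1]{Lam}}]\label{thm:bij}
The map $\alpha\mapsto(P(\alpha),Q(\alpha))$ is a bijection from $B_n$ onto the pairs of $r$-domino tableaux of equal shape with labels $1,\dots,n$.
\end{theorem}

In particular, for each tableau $T$ and each corner of its shape there is exactly one pair $(S,z)$ such that $S\ins{z}=T$ and the insertion adds that corner.

Given a tableau $S$ and $c_1<\dots<c_p$, let $S[c_1,\dots,c_p]$ be the filling obtained by appending a horizontal domino labelled $c_i$ to row $i$, for each $i\leq p$. The next lemma will also be used in transposed form.

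\begin{lemma}\label{lem:push}
If $S[c_1,\dots,c_p]$ is a tableau, then so is $S[c_2,\dots,c_p]$, and
\[
S[c_1,\dots,c_p]=S[c_2,\dots,c_p]\ins{c_1}=S^{\downarrow c_p\,\cdots\,\downarrow c_1}.
\]
\end{lemma}

\begin{proof}
To get $S[c_2,\dots,c_p]$ we delete the lowest new domino and raise the labels of the others, keeping their order. No cell of $S$ lies below or to the right of a new cell, so the result is a tableau. Since $c_i$ exceeds all labels in row $i$ of $S$, the letter $c_1$ lands exactly on the domino $c_2$, which is bumped exactly onto $c_3$, and so on. No domino of $S$ is met. The second equality follows by induction.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $S$ and $S'$ be tableaux that agree except for one label $e$, which occupies the left half $V$ of a $2\times2$ square in $S$ and the upper half $H$ in $S'$. If inserting $z$ into $S$ displaces the domino $e$, then $S\ins{z}=(S')\ins{z}$.
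\end{lemma}

\begin{proof}
The two insertions agree until $e$ is reached. At that moment the excess is an empty corner of $S_{<e}$ meeting $V$, so it is $V$ or $H$. In both insertions (G2) or (G3) puts $e$ on the complementary half of the square. From then on the tableaux built so far are equal, and so are the dominoes still to be treated.
\end{proof}

Let $x_1<\dots<x_p$ and $y_1<\dots<y_q$ be distinct labels with $p+q\leq r+1$. Append a horizontal domino $x_i$ to row $i$ of $\delta$ and a vertical domino $y_j$ to column $j$, for all $i$ and $j$. We call the result a \emph{thin} tableau.

\begin{lemma}\label{lem:thin}
Let $p+q\leq r+1$.
\begin{enumerate}
\item[(i)] If $\alpha$ has $p$ positive and $q$ negative letters, then $P(\alpha)$ is the union of the insertion tableaux of its positive and negative subwords. The first has only horizontal dominoes and the second only vertical ones.
\item[(ii)] The thin tableau above is the insertion tableau of every shuffle of $x_p\dots x_1$ with $\bar y_q\dots\bar y_1$.
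\item[(iii)] Suppose that, in forming a tableau, the last $p$ beads on the runner of $r-1$ move once each, the last bead of the other runner moves $q$ times, and no other bead moves. Then the tableau is thin, with $p$ horizontal and $q$ vertical dominoes.
\end{enumerate}
\end{lemma}

\begin{proof}
Positive letters alone never invoke (G2), so they produce horizontal dominoes. These occupy consecutive rows starting from the first, hence stay in the first $p$ rows. Likewise, negative letters alone produce vertical dominoes in the first $q$ columns. A cell $(i,j)$ outside $\delta$ has $i+j\geq r+2$, so it cannot lie in both regions. The two processes therefore do not interact, which proves (i). Part (ii) follows from (i) and Lemma~\ref{lem:push}.

In (iii) the two groups of moves take place in the disjoint intervals $[r+1-2p,\,r+1]$ and $[-r-2,\,2q-r-2]$. Each group thus adds the dominoes it would add alone. These are $\Delta_{11},\dots,\Delta_{p1}$ for $d=r$, and $\Delta_{11},\dots,\Delta_{1q}$ for $d=-r-1$.
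\end{proof}

\subsection{The Barbasch--Vogan algorithm}

Insert $r(r+1)/2$ new letters between the negative and the positive integers, and fix a permutation $\omega$ of them whose Robinson--Schensted shape is $\delta$. For $\alpha\in B_n$ put $\alpha^r=\bar\alpha_n\dots\bar\alpha_1\,\omega\,\alpha_1\dots\alpha_n$.

\begin{theorem}[{\cite[Theorem 3.3]{BGIL}}]
We have $P(\alpha)=P(\beta)$ if and only if $\alpha^r$ and $\beta^r$ have the same Robinson--Schensted insertion tableau.
\end{theorem}

A \emph{Knuth relation} exchanges the factors $xzy$ and $zxy$, or the factors $yzx$ and $yxz$, where $x<y<z$. It preserves the Robinson--Schensted insertion tableau \cite{Knuth}. One Knuth relation on $\alpha$ amounts to two on $\alpha^r$, which gives the following.

\begin{corollary}\label{cor:knuth}
Knuth relations on $\alpha$ preserve $P(\alpha)$.
\end{corollary}

\subsection{Descents of domino tableaux}

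The next lemma is known \cite[Lemma 33]{ShW}, \cite[Lemma 9]{Lam}. We include Lam's argument, adapted to the abacus. Note that $\pi_i\neq\pi_{i+1}$, since the same move cannot be made twice in succession.

\begin{lemma}\label{lem:des}
We have $\alpha_i<\alpha_{i+1}$ if and only if $\pi_i(\alpha)<\pi_{i+1}(\alpha)$.
\end{lemma}

\begin{proof}
For a corner $c$ of a partition $\nu$, let $c^+$ be the empty corner of $\nu$ to which (G3) sends it. If $c$ is horizontal, then $c^+-1$ is the nearest bead to the left of $c$. Hence $c^+<c$, and all sites from $c^+$ to $c$ are gaps. If $c$ is vertical, then $c^+>c$ by transposition. In both cases
\begin{equation}\label{eq:adj}
\text{no corner or empty corner of $\nu$ lies strictly between $c$ and $c^+$.}
\end{equation}

It suffices to treat the last two letters of a word $vxy$. We use induction on the length. Let $t$ be the largest absolute value in the word.

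If $t=|y|$, transpose so that $y>0$. Then $y$ adds a domino to the first row, and its position exceeds every corner of $P(vx)$. If $t=|x|$, transpose so that $x>0$. Then $x$ adds the largest empty corner of $P(v)$. When the insertion of $y$ reaches $t$, the excess either has a smaller position already, or bumps $t$ to a smaller position.

Now let $\pm t$ occur in $v$. Let $s$ be the position of $t$ in $P(v)$, and let $\mu$ be the shape of $P(v)_{<t}$. Let $(a,b)$ be the last two positions of the word with $\pm t$ deleted. These are the excesses with which $x$ and $y$ reach $t$. By induction it suffices to show that the last two positions $(a',b')$ of $vxy$ are in the same order as $(a,b)$.
\begin{itemize}
\item If $s\notin\{a,b\}$, then $(a',b')=(a,b)$.
\item If $s=b$, then $(a',b')=(a,b^+)$, with $b^+$ computed after adding $a$ and $b$ to $\mu$. By (A1), $a$ is a corner of that shape, so \eqref{eq:adj} applies.
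\item If $s=a$, then $t$ is bumped to $a'=a^+$, computed after adding $a$ to $\mu$. The position $b$ is an empty corner of that shape. If $b\neq a^+$, then $b'=b$ and \eqref{eq:adj} applies. If $b=a^+$, then $t$ is bumped a second time in the same direction, so $b'-a'$ has the sign of $b-a$.\qedhere
\end{itemize}
\end{proof}

\section{Plactic relations for $r$-domino tableaux}\label{sec:plactic}

The two long relations are built from the following data. Let $h,l\geq1$ with $d=h-l\in\{r,-r-1\}$. Let $M=(m_{ij})$ be a Young tableau with $h$ rows of length $l+1$ followed by one row of length $l$, and put $e=m_{h+1,l}$. Define two kinds of words, which may be empty:
\begin{itemize}
\item $C_j$ lists the entries $m_{ij}$ of column $j$ with $i-j\leq d$, from bottom to top;
\item $R_i$ lists the negatives $\bar m_{ij}$ of the entries of row $i$ with $i-j>d$, from right to left.
\end{itemize}
Thus $C_{l+1},R_{h+1},C_l,R_h,\dots$ are obtained by stripping from $M$ its last column and its last row alternately. Write $R_{h+1}=\bar eR$ and $w=\cdots R_{h-1}C_{l-1}R_h$, and put
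\[
u=w\,C_l\,\bar e\,R\,C_{l+1},\qquad u'=w\,e\,C_l\,R\,C_{l+1}.
\]
A letter $z$ with $|z|$ not in $M$ is \emph{admissible} if $\bar m_{h+1,1}<z<m_{1,l+1}$ and
\begin{equation}\label{eq:adm}
z<m_{1,l}\quad\text{or}\quad m_{i,l+1}<m_{i+1,l}\ \text{ for some }1\leq i\leq h.
\end{equation}

\begin{definition}\label{def:rel}
Two words are \emph{$r$-plactic equivalent}, written $\alpha\sim\beta$, if they are connected by the following moves and their inverses.
\begin{enumerate}
\item[$\D_1^r$:] Apply a Knuth relation.
\item[$\D_2^r$:] Exchange $\alpha_j$ and $\alpha_{j+1}$, if $j\leq r$ and they have opposite signs.
\item[$\D_3^r$:] Change the sign of $\alpha_1$, if $|\alpha_1|>|\alpha_i|$ for $2\leq i\leq r+2$ and $\alpha_2\dots\alpha_{r+2}$ is the concatenation, in either order, of a decreasing positive word and an increasing negative word. One of the two may be empty.
\item[$\D_4^r$:] For $d=r$ and $z$ admissible, replace a prefix $uz$ by $u'z$, or do the same with all signs in both prefixes reversed.
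\item[$\D_5^r$:] The same, for $d=-r-1$.
\end{enumerate}
\end{definition}

The equivalence is preserved by appending a letter to both words and by reversing all signs. The latter allows us to transpose in all proofs.

\begin{example}
Take $r=0$, $h=l=2$ and $z=5$, with
\[
M=\begin{matrix}1&2&6\\3&7&9\\4&8\end{matrix}\qquad\text{and}\qquad
S(M)=\begin{matrix}1&1&2&2&6&6\\3&7&7&9&9\\3&8\\4&8\\4\end{matrix}
\]
The letter $z$ is admissible because $\bar4<5<6$ and $m_{13}<m_{22}$. The relation reads
\[
1\,\bar3\,7\,2\,\bar8\,\bar4\,9\,6\,5\ \sim\ 1\,\bar3\,8\,7\,2\,\bar4\,9\,6\,5,
\]
and the common insertion tableau has shape $(6,5,3,3,1)$.
\end{example}

\begin{remark}\label{rem:dict}
In \cite[Definition 3.1]{T} the last two relations are written with arrays $a_{i,j}$, $b_{i,j}$ and a parameter $k$. The translation is
\[
\begin{array}{llll}
\D_4^r:& k=l,& a_{j,i}=m_{ij},& b_{i,j}=\bar m_{r+1+i,j},\\[2pt]
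\D_5^r:& k=h,& a_{i,j}=\bar m_{ij},& b_{j,i}=m_{i,r+1+j}.
\end{array}
\]
The inequalities imposed there say that $M$ increases along rows and columns. The three alternatives for $z$ divide admissibility into (i) $m_{h,l+1}<e$; (ii) $m_{h,l+1}>e$ and $z<m_{1,l}$; and (iii) $m_{h,l+1}>e$ and $z>m_{1,l}$.

Two misprints in the arXiv text of \cite{T} have to be corrected for the theorem to hold. First, the inequality $|a_{1,r+1}|<|b_{1,1}|$ is missing from $\D_4^r$. Without it $\D_4^0$ would relate $3\bar142$ and $1342$, whose shapes are $(4,4)$ and $(6,2)$. Second, the range of $i$ in (iii) is absent from $\D_4^r$ and is printed as $1<i\leq k-1$ in $\D_5^r$. It must contain every $i$ for which both entries exist, as Remark~\ref{rem:need} shows.
\end{remark}

The following proposition contains all that we need about $\D_4^r$ and $\D_5^r$.

\begin{proposition}\label{prop:long}
Keep the notation above, and let $z$ be a letter with $|z|$ not in $M$.
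\begin{enumerate}
\item[(i)] $P(u)=S(M)$, and $P(u')$ differs from it only in that the domino $e$ is horizontal instead of vertical, with the same upper left cell.
\item[(ii)] The letter $z$ is admissible if and only if the last position of $uz$ is $-d-1$.
\item[(iii)] If $z$ is admissible, then $P(uz)=P(u'z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S=S(M)$.

(i) By Lemma~\ref{lem:runner}, stripping off $C_j$ removes one horizontal domino from each of some initial rows. Stripping off $R_i$ removes one vertical domino from each of some initial columns. Repeated use of Lemma~\ref{lem:push} gives $P(u)=S$.

Lemma~\ref{lem:runner} also locates the dominoes. The label $e$ occupies $V=\{(h+1,l),(h+2,l)\}$, and $m_{h,l}$ occupies $\{(h,l),(h,l+1)\}$. Every domino other than $V$ lies in the first $h$ rows or in the first $l-1$ columns, and the dominoes of $R$ lie below row $h+1$. Since $m_{h,l}<e$, moving $e$ to $H=\{(h+1,l),(h+1,l+1)\}$ gives a tableau $S'$. It is built from $P(w)$ in three steps:
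\begin{itemize}
\item append horizontal dominoes $m_{1,l}<\dots<m_{h,l}<e$ to rows $1,\dots,h+1$;
\item append the vertical dominoes of $R$ to columns $1,\dots,l-1$;
\item append the horizontal dominoes of $C_{l+1}$ to rows $1,\dots,h$.
\end{itemize}
Each step gives a part of $S'$ whose shape is a partition, hence a tableau. So $P(u')=S'$ by Lemma~\ref{lem:push}.

(ii) The shape of $S$ has one empty corner on the inactive runner, namely $-d-1$. The insertion of $z$ adds a different empty corner exactly when $S\ins{z}=S(N)$ for a Young tableau $N$ whose shape is that of $M$ with one more cell. That cell is $(1,l+2)$, $(h+2,1)$ or $(h+1,l+1)$. For each such $N$, Lemma~\ref{lem:push} exhibits a tableau of the shape of $S$ and a letter whose insertion gives $S(N)$. By Theorem~\ref{thm:bij} there is no other such pair. So the three cases occur exactly when, respectively,
\begin{itemize}
\item $N$ is $M$ with $z>0$ added to the first row;
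\item $N$ is $M$ with $\bar z>0$ added to the first column;
\item $N$ is $M$ with its last column pushed down one step and $z>0$ put on top.
\end{itemize}
The first array is a Young tableau when $z>m_{1,l+1}$, and the second when $z<\bar m_{h+1,1}$. The third is one when $z<m_{1,l+1}$ and \eqref{eq:adm} fails. These are precisely the ways in which $z$ can fail to be admissible.

(iii) The empty corner $-d-1$ is the domino $\{(h+1,l+1),(h+2,l+1)\}$. By (ii), the cell $(h+2,l+1)$ has some label $f$ in $S\ins{z}$. Suppose that $e$ stays on $V$. Then $f>e$. Also $f\neq|z|$, since the domino $|z|$ lies in the first row or column. So $f$ is in the last column of $M$, and its domino in $S$ is horizontal and in a row $i\leq h$. But (G1)--(G3) keep such a domino within rows $i$ and $i+1$, a contradiction. Hence $e$ is displaced, and Lemma~\ref{lem:flip} applies.
\end{proof}

\begin{theorem}\label{thm:sound}
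If $\alpha\sim\beta$, then $P(\alpha)=P(\beta)$.
\end{theorem}

\begin{proof}
For $\D_1^r$ this is Corollary~\ref{cor:knuth}. The other relations change a prefix, and it suffices to compare the tableaux of the two prefixes. For $\D_2^r$ use Lemma~\ref{lem:thin}(i), and for $\D_4^r$ and $\D_5^r$ use Proposition~\ref{prop:long}(iii).

For $\D_3^r$, put $e=|\alpha_1|$ and $\alpha_2\dots\alpha_{r+2}=vz$. Let $v$ have $p$ positive and $q$ negative letters, so that $p+q=r$. By Lemma~\ref{lem:thin}(ii), the tableaux of $v$, $ev$, $\bar ev$ and $vz$ are thin. Hence $P(ev)$ and $P(\bar ev)$ are obtained from $P(v)$ by putting $e$ on the horizontal and on the vertical domino with upper left cell $(p+1,q+1)$. Inserting $z$ into $P(v)$ adds one of these two dominoes to the shape. So $z$ displaces $e$ in $P(\bar ev)$, and Lemma~\ref{lem:flip} applies.
\end{proof}

\begin{theorem}\label{thm:complete}
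If $P(\alpha)=P(\beta)$, then $\alpha\sim\beta$.
\end{theorem}

\begin{proof}
We use induction on the length $n$, the case $n=0$ being trivial. Fix a tableau $T$ with $n$ dominoes and shape $\lambda$. For a corner $a$ of $\lambda$, let $K_a$ be the set of words with insertion tableau $T$ and last position $a$. By Theorem~\ref{thm:bij}, $K_a$ is nonempty, its words have the same last letter, and their prefixes of length $n-1$ have the same insertion tableau. By induction, $K_a$ lies in a single plactic class. Call two corners \emph{linked} if these classes coincide. This is an equivalence relation, and we must show that all corners are linked.

\medskip\noindent\textbf{Step 1.} \emph{Suppose that dominoes with positions $a,b,c$ can be removed from $\lambda$ in this order, and that $c$ lies strictly between $a$ and $b$. Then one of $b,c$ is a corner of $\lambda$ linked to $a$.}

Transposing if necessary, let $a<c<b$. By Theorem~\ref{thm:bij}, some word with tableau $T$ has last three positions $c,b,a$. By Lemma~\ref{lem:des} its last three letters rise and then fall. A Knuth relation turns them into three letters that fall and then rise. This changes neither $T$ nor the first $n-3$ letters. By (A2), the last three positions of the new word are again $a,b,c$ in some order, and by Lemma~\ref{lem:des} the smallest of them is in the middle. So the new last position is $b$ or $c$.

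\medskip\noindent\textbf{Step 2.} \emph{If two corners $a<b$ are not linked, then no corner lies between them, they are on different runners, $a+3$ is a gap and $b-3$ is a bead.}

We first claim that
\begin{equation}\label{eq:between}
\text{after $a$ and $b$ are removed, there is no corner $c$ with $a<c<b$.}
\end{equation}
Otherwise we apply Step~1 to the orders $a,b,c$ and $b,a,c$, both possible by (A1). Then $a$ is linked to $b$ or $c$, and $b$ is linked to $a$ or $c$. In every case $a$ is linked to $b$, a contradiction.

By (A1) and \eqref{eq:between}, no corner of $\lambda$ lies between $a$ and $b$. After both removals $a+1$ is a gap and $b-1$ is a bead. If these were on the same runner, that runner would have a factor $01$ in the interval $[a+1,b-1]$, contrary to \eqref{eq:between}. So $b-a$ is odd.

Suppose that $a+3$ is a bead. Then $a+2$ becomes a corner when $a$ is removed, whether or not $b$ is removed too, and \eqref{eq:between} forces $b=a+1$. Now Step~1 applies to the order $a,\,a+2,\,b$. Since $a+2$ is not a corner of $\lambda$, it links $a$ to $b$, a contradiction. So $a+3$ is a gap, and by transposition $b-3$ is a bead.

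\medskip\noindent\textbf{Step 3.} Suppose that the corners $a_1<\dots<a_k$ of $\lambda$ are not all linked. By Step~2, $a_i$ is linked to $a_j$ whenever $|i-j|\geq2$. For $k\geq4$ this links $a_1$ to $a_3,\dots,a_k$ and $a_2$ to $a_4$. So $k$ is $2$ or $3$.

\medskip\noindent\textbf{Case 1: two corners $a<b$.} Each runner has a single factor $01$. By Step~2, the runners of the corners $a$ and $b$ read
\[
1^\infty\,0^q\,1\,0^\infty\qquad\text{and}\qquad 1^\infty\,0\,1^p\,0^\infty
\]
for some $p,q\geq1$. Moving the beads back shows that $n=p+q$ and that the last beads of $\delta$ are $a+1-2q$ and $b+2p-3$. The second is the larger, so by (A3) they are $-r-2$ and $r-1$. Hence $b-a=2r+5-2n$, and $n\leq r+2$.

If $n\leq r+1$, then $T$ is thin by Lemma~\ref{lem:thin}(iii). It is the tableau of both $x_p\dots x_1\bar y_q\dots\bar y_1$ and $\bar y_q\dots\bar y_1x_p\dots x_1$. These words are connected by $\D_2^r$ and have different last letters, so $a$ and $b$ are linked.

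If $n=r+2$, then $b=a+1$. Transposing if necessary, let the largest label $e$ of $T$ have position $a$. Its domino is horizontal, because $a=b-1$ is a gap, and it lies in row $p+1$, because $p$ beads lie to the right of $a+1$. By Lemma~\ref{lem:thin}(iii), $T_{<e}$ is thin, with labels $x_1,\dots,x_p$ and $y_1,\dots,y_{q-1}$. By Lemma~\ref{lem:push}, $T$ is the tableau of the first of the words
\[
\bar y_{q-1}\dots\bar y_1\,e\,x_p\dots x_1\ \sim\ e\,\bar y_{q-1}\dots\bar y_1\,x_p\dots x_1\ \sim\ \bar e\,\bar y_{q-1}\dots\bar y_1\,x_p\dots x_1,
\]
which are related by $\D_2^r$ and $\D_3^r$. By Theorem~\ref{thm:sound} all three have tableau $T$. By Lemma~\ref{lem:thin}(i), the prefixes of length $n-1$ of the last two words have different tableaux. So these words have different last positions, and again $a$ and $b$ are linked.

\medskip\noindent\textbf{Case 2: three corners $a<b<c$.} Here $a$ is linked to $c$, so $b$ is linked to neither. Apply Step~2 to both pairs. The corner $b$ is alone on its runner, the sites $a+3$ and $b+3$ are gaps, and the sites $b-3$ and $c-3$ are beads. Hence the two runners read
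\[
1^\infty\,0\,1\,0^\infty\qquad\text{and}\qquad 1^\infty\,0^l\,1\,0\,1^h\,0^\infty
\]
for some $h,l\geq1$. In particular $c=a+4$, and after transposing if necessary we have $b=a+1$.

Write $T=S\ins{z}$, where the insertion adds the corner $b$. In the shape of $S$ the first runner reads $1^\infty0^\infty$ and its last bead is $a$. So $a=-d-2$ with $d\in\{r,-r-1\}$. On the second runner, $h$ beads have moved $l+1$ times and one bead has moved $l$ times. By Lemma~\ref{lem:runner}, $S=S(M)$, where $M$ has $h$ rows of length $l+1$ and one of length $l$. The corner $a$ is $\Delta_{h+1,l}$, so $d+2(l-h-1)=-d-2$, which says that $h-l=d$.

Proposition~\ref{prop:long} now applies. We have $P(uz)=T$, and the last position of $uz$ is $b=-d-1$. So $z$ is admissible and $uz\sim u'z$. Since $P(u'z)=T$ and $P(u')\neq P(u)$, the last position of $u'z$ is not $b$. Thus $b$ is linked to another corner.

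Both cases contradict the assumption of Step~3, so all corners are linked.
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:need}
No instance $uz\sim u'z$ of $\D_4^r$ or $\D_5^r$ can be omitted. To see this, let $T=P(uz)$, with corners $a$, $b=a+1$ and $c=a+4$ as in Case~2. We check that no other relation leads out of $K_b$.

A relation that does not involve the last letter preserves the last position. This covers $\D_2^r$ and $\D_3^r$, since $n=(h+1)(l+1)>r+2$. An instance of $\D_4^r$ or $\D_5^r$ that involves all the letters is determined by $T$, as in Case~2.

There remains a Knuth relation on the last three letters of a word in $K_b$. The last three positions are then not monotone, so they are $a,c,b$ or $c,a,b$. The dominoes at $a$ and $b$ are both vertical if $a$ is added first, and both horizontal otherwise. The domino at $c$ is always horizontal. By the colour-to-spin property \cite{ShW}, \cite[Lemma 8]{Lam}, the number of vertical dominoes in $P(\alpha)$ and $Q(\alpha)$ together is twice the number of negative letters of $\alpha$. So $a$ still precedes $b$ after the Knuth relation. The monotone order $a,b,c$ is excluded, and therefore $b$ remains last.

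In particular, the instances with $h\geq2$, $m_{1,l}<z<m_{1,l+1}<m_{2,l}$ and $e<m_{2,l+1}$ are needed. They satisfy \eqref{eq:adm} only through $i=1$.
\end{remark}

\end{document}
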